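\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ER}{\exists\R}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\tr}{\mathsf{T}}

\title[Universality of paradoxical motions on the sphere]{On the universality of paradoxical motions of generically rigid graphs on the sphere}
\author{Claude}
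\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generically rigid graph may still move on the sphere when its edge lengths are special. We show that such motions, with no two vertices coinciding or antipodal, are universal. For every real algebraic curve with algebraic coefficients we construct a generically rigid graph that moves, and that follows this curve in each of its motions, whatever the edge lengths are. This is a version of Kempe's theorem in which the lengths are not part of the data. We also prove that deciding whether a graph has such a motion is complete for the existential theory of the reals. Hence, unless $\mathrm{NP} = \exists\mathbb{R}$, these graphs have no characterization like the one by NAP-colorings, which holds when vertices may collapse. The graphs we construct are rigid in every injective realization in the plane.
\end{abstract}

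\maketitle

\section{Introduction}

A spherical mechanism can be described by a graph, with a vertex for each joint and an edge for each bar, together with the lengths of the bars. The graph is \emph{generically rigid} if its generic realizations cannot be deformed. Such a graph may nevertheless move for special lengths, and its motions are then called \emph{paradoxical}; see~\cite{Schicho} for a survey. In this paper we ask how much the graph alone can say about these motions. Graphs are finite and simple. We only consider \emph{proper} motions, in which no two vertices coincide or are antipodal, and we call a graph \emph{movable} if it has one for some choice of the lengths.

If non-adjacent vertices are allowed to collapse, the existence of a motion is a combinatorial matter. Grasegger, Legersk\'y and Schicho~\cite{GLS1} showed that in the plane it is equivalent to the existence of a NAC-coloring of the edges. Gallet, Grasegger, Legersk\'y and Schicho~\cite{GGLS} showed that on the sphere it is equivalent to the existence of a \emph{NAP-coloring}: a coloring of the edges that uses two colors, and in which every edge has an endpoint whose edges all have the same color. The motions built from NAP-colorings are in general not proper.

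Proper motions are understood for particular graphs. Those of~$K_{3,3}$ on the sphere form three families~\cite{GGLS}, two of which are analogues of the planar mechanisms of Dixon~\cite{Dixon}. Kovalev and Orevkov~\cite{KO} extended the classification to all complete bipartite graphs. In the plane, the movable graphs with at most eight vertices are determined in~\cite{GLS2}, and methods for classifying motions are developed in~\cite{GLS3}. The conclusion of~\cite{GLS2} leaves two general problems open: to characterize movable graphs combinatorially, and to describe all the motions of a given graph. We show that on the sphere both problems are as hard as real algebraic geometry.

When the lengths are prescribed, universality is classical. It goes back to Kempe~\cite{Kempe}, and was proved in a strong form by Kapovich and Millson~\cite{KM} in the plane and by Kourganoff~\cite{Kourganoff} on the sphere. For the corresponding complexity results see~\cite{Schaefer}. These constructions choose the length of every bar, and they give no information about the same graph with other lengths. Our first result controls all lengths at once (see Theorem~\ref{thm:kempe}).

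\smallskip
\textbf{Theorem.} Let $X$ be an irreducible real algebraic curve in~$\p^2_{\R}$, or in a power of~$\p^2_{\R}$, defined over the real algebraic numbers. There is a generically rigid graph with a marked triangle and marked vertices such that, for \emph{every} choice of the edge lengths and in \emph{every} proper motion fixing the triangle, the marked vertices move along~$X$, up to an isometry. For suitable lengths they reach all but finitely many points of~$X$.

\smallskip
Here $\p^2_{\R}$ is the sphere with antipodal points identified. This identification cannot be avoided, because replacing a vertex by its antipode turns a motion into a motion. The theorem implies, for instance, that some movable graphs have only motions of very large genus.

The second result concerns the existence of motions. Recall that $\ER$ is the class of problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It contains~NP (see Theorem~\ref{thm:complexity}).

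\smallskip
\textbf{Theorem.} Deciding whether a graph is movable on the sphere is $\ER$-complete. This remains true for generically rigid graphs that have a NAP-coloring and are not movable in the plane.

\smallskip
So, unless $\mathrm{NP} = \ER$, movability cannot be characterized by colorings, or by any other certificates of polynomial size that can be checked in polynomial time. Two further features of the theory in~\cite{GGLS} fail unconditionally for proper motions: a motion on the sphere does not imply one in the plane (Corollary~\ref{cor:plane}), and a complex motion does not imply a real one (Corollary~\ref{cor:complex}).

The main idea is that right angles can be forced by a graph. We glue two Dixon mechanisms to obtain a graph with $13$ vertices that moves, but only if a certain edge is a right angle. We then attach copies of it to an arbitrary graph~$H$ so that nothing can move unless every edge of~$H$ is a right angle. From that point on we use known ideas: right angles encode incidences between points and lines, and incidences encode algebra, as in the work of von Staudt, Mn\"ev~\cite{Mnev}, and Kapovich and Millson~\cite{KM}. Our graphs have many redundant edges, and we do not know whether the two theorems hold for minimally rigid graphs.

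\smallskip
\textbf{Structure of the paper.}
Section~\ref{sec:motions} fixes the terminology and recalls how $K_{3,5}$ can move. Section~\ref{sec:right} contains the construction that forces right angles. Section~\ref{sec:kempe} uses it to build graphs with a prescribed motion, and Section~\ref{sec:complexity} determines the complexity of movability.

\section{Motions on the sphere as paths of proper realizations}
\label{sec:motions}

This section collects the definitions and two known facts, with short proofs. Let $\K$ be $\R$ or~$\C$, let $\ip{\cdot}{\cdot}$ be the standard symmetric bilinear form on~$\K^3$, and let $S^2_{\K} := \{x \in \K^3 : \ip{x}{x} = 1\}$. Everything is real unless we say otherwise; complex points are needed only for Corollary~\ref{cor:complex}.

\begin{definition}
Two points $x, y \in S^2_{\K}$ are \emph{apart} if $\ip{x}{y} \neq \pm 1$. A \emph{realization} of a graph $G = (V,E)$ is a map $V \to S^2_{\K}$. Its \emph{edge lengths} are recorded by the inner products of adjacent vertices. It is \emph{right-angled} if these inner products are all zero, and \emph{proper} if any two distinct vertices are apart.
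\end{definition}

Two real points are apart when they neither coincide nor are antipodal. Over~$\C$, properness says that the left and right lifts used in~\cite{GGLS} are all distinct. We use the same letter for a vertex and for its position.

\begin{definition}
A \emph{deformation} of~$G$ is a family of proper realizations with constant edge lengths that depends analytically on a parameter~$t$ in an open real interval. It is \emph{static} if the inner product of any two vertices is constant. A \emph{motion} is a deformation that is not static, and $G$ is \emph{movable} if it has a real motion. A vertex is \emph{fixed} if its position does not depend on~$t$.
\end{definition}

From now on, motions are therefore always proper. Motions and movability in the plane are defined in the same way, using injective realizations and Euclidean distances.

\begin{remark}
\label{rem:infinite}
A graph is movable if and only if, for some edge lengths, it has infinitely many pairwise non-congruent proper real realizations. Indeed, the proper realizations with given lengths form a semialgebraic set, which is a finite union of connected analytic manifolds~\cite[Section~2.9]{BCR}. If the Gram matrix takes infinitely many values, then it is non-constant on one of these manifolds, hence along an analytic arc. So our notion of movability agrees with the existence of a proper motion in the sense of~\cite[Section~4]{GGLS}.
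\end{remark}

\begin{lemma}
\label{lem:fixed}
Consider a real deformation of a graph.
\begin{enumerate}
\item If two vertices have constant inner product, then they become fixed after composing with rotations that depend analytically on~$t$.
\item A vertex having constant inner product with each of two fixed vertices is fixed.
\end{enumerate}
In particular, if two vertices are fixed, then the deformation is static if and only if all vertices are fixed.
\end{lemma}
\begin{proof}
Any two vertices are linearly independent. For~(1), use the orthonormal frame obtained from the two vertices by the Gram--Schmidt process. For~(2), the two conditions define a line, which meets the sphere in at most two points, and the position of the vertex is continuous in~$t$.
\end{proof}

When we apply part~(1), we say that we \emph{fix} the two vertices. The next lemma is contained in the classification of Kovalev and Orevkov~\cite{KO}. Its planar counterpart is due to Maehara and Tokushige~\cite{MT}.

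\begin{lemma}
\label{lem:dixon}
Consider a real deformation of~$K_{3,5}$, with parts $\{b_1, b_2, b_3\}$ and $\{a_1, \dotsc, a_5\}$.
\begin{enumerate}
\item If two vertices in the same part have constant inner product, then the deformation is static.
\item If the deformation is not static, then $b_1$, $b_2$, $b_3$ are linearly dependent at all times.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(1), fix the two vertices. By Lemma~\ref{lem:fixed} all vertices of the other part are fixed, and then so are the remaining ones.

For~(2), suppose that $b_1$, $b_2$, $b_3$ are independent at time~$t_0$, and write $a_j^0$ and~$b_i^0$ for the positions at that time. We may restrict to times near~$t_0$, since an analytic function that is constant there is constant. Define an invertible matrix~$M(t)$ by $b_i(t) = M(t)^{-\tr} b_i^0$. Then $a_j(t) = M(t) a_j^0$, because both sides have the same inner products with the basis~$b_i(t)$. Put $C(t) := M(t)^{\tr} M(t) - I$, so that
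\[
 \ip{a_j(t)}{a_k(t)} - \ip{a_j^0}{a_k^0} = (a_j^0)^{\tr} \, C(t) \, a_k^0 \,.
\]
Taking $j = k$, we see that the quadratic form~$C(t)$ vanishes at the five points $[a_j^0] \in \p^2_{\R}$, which are distinct.

Suppose that three of these points are collinear. Then $C(t)$ vanishes on the line through them. By the displayed formula, the corresponding vertices have constant inner products, and the deformation is static by~(1).

Otherwise the five points lie on a unique conic, so $C(t) = c(t) \, C_0$ for a symmetric matrix $C_0 \neq 0$ and a continuous function~$c$ with $c(t_0) = 0$. If $c$ vanishes identically, then $M(t)$ is orthogonal and the deformation is static. If not, $c$ takes infinitely many values. Let $\gamma_1, \gamma_2, \gamma_3$ be the eigenvalues of~$C_0$, and let $\beta_1, \beta_2, \beta_3$ be the coordinates of one of the vectors~$b_i^0$ in an orthonormal basis of eigenvectors. Then
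\[
 1 = \ip{b_i(t)}{b_i(t)} = (b_i^0)^{\tr} \bigl( I + c(t) C_0 \bigr)^{-1} b_i^0 = \sum_{k=1}^{3} \frac{\beta_k^2}{1 + c(t) \gamma_k} \,.
\]
Hence the right hand side is identically~$1$ as a rational function of~$c$. Letting $c \to \infty$ gives $\sum_{\gamma_k = 0} \beta_k^2 = 1$, that is, $b_i^0 \in \ker C_0$. The three vectors~$b_i^0$ form a basis, so $C_0 = 0$, a contradiction.
\end{proof}

\section{Dixon motions and right angles}
\label{sec:right}

In this section we associate with a graph~$H$ a larger graph~$G(H)$ whose motions, for all edge lengths together, correspond to the right-angled motions of~$H$. We first treat a single edge.

\begin{definition}
The graph~$\Gamma$ has the $13$ vertices $q, v, w, b, b', a_1, \dotsc, a_4, a'_1, \dotsc, a'_4$. It is the union of the edge~$\{b,b'\}$ and of two copies of~$K_{3,5}$, namely
\begin{itemize}
\item the one with parts $\{v, w, b\}$ and $\{q, a_1, \dotsc, a_4\}$, and
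\item the one with parts $\{v, w, b'\}$ and $\{q, a'_1, \dotsc, a'_4\}$.
\end{itemize}
See Figure~\ref{fig:gamma}.
\end{definition}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[vertex/.style={circle, fill=black, inner sep=0pt, minimum size=4pt}]
 \node[vertex, label=above:$q$] (q) at (0,2.6) {};
 \node[vertex, label=above:$b$] (b) at (-1.6,1.9) {};
 \node[vertex, label=above:$b'$] (bb) at (1.6,1.9) {};
 \node[vertex, label=below:$v$] (v) at (-0.6,-1.3) {};
 \node[vertex, label=below:$w$] (w) at (0.6,-1.3) {};
 \foreach \i in {1,...,4} {
  \node[vertex, label=left:$a_{\i}$] (a\i) at (-3.6,{2.1-0.7*\i}) {};
  \node[vertex, label=right:$a'_{\i}$] (c\i) at (3.6,{2.1-0.7*\i}) {};
  \draw[gray] (a\i)--(b) (a\i)--(v) (a\i)--(w) (c\i)--(bb) (c\i)--(v) (c\i)--(w);
 }
 \draw[gray] (q)--(b) (q)--(bb) (q)--(w) (b)--(bb);
 \draw[line width=1.5pt] (q)--(v);
\end{tikzpicture}
\end{center}
\caption{The graph~$\Gamma$. It moves only if the thick edge is a right angle.}
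\label{fig:gamma}
\end{figure}

\begin{proposition}
\label{prop:gamma}
In every real motion of~$\Gamma$ we have $\ip{q}{v} = 0$.
\end{proposition}
\begin{proof}
Suppose that $\ip{v}{w}$ is constant, and fix $v$ and~$w$. By Lemma~\ref{lem:dixon}(1) both copies of~$K_{3,5}$ are static, so all vertices are fixed. Hence in a motion $\ip{v}{w}$ is not constant, and neither copy is static. By Lemma~\ref{lem:dixon}(2), both $b$ and~$b'$ lie in the plane spanned by $v$ and~$w$. As $b$ and~$b'$ are apart, they span this plane.

Now fix the adjacent vertices $b$ and~$b'$. Their span~$\Pi$ is then a fixed plane, and their common neighbor~$q$ is fixed. The vertices $v$ and~$w$ lie on the unit circle of~$\Pi$ and have constant inner product with~$q$. If $q$ were not orthogonal to~$\Pi$, each of them would have at most two possible positions, and $\ip{v}{w}$ would be constant. So $q$ is orthogonal to~$\Pi$, and in particular to~$v$.
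\end{proof}

\begin{example}
\label{ex:gamma}
The graph~$\Gamma$ does move. Given an angle~$\psi$, put
\begin{gather*}
 q = (0,0,1), \qquad v = (1,0,0), \qquad w = (\cos 2\psi, \sin 2\psi, 0), \\
 b = (\cos \psi, \sin \psi, 0), \qquad b' = (-\sin \psi, \cos \psi, 0).
\end{gather*}
Given also small numbers $x_1, \dotsc, x_4$ and $y_1, \dotsc, y_4$, put
\begin{align*}
 a_i &= \cos \alpha_i \cdot q + \sin \alpha_i \cdot b', & \alpha_i &= \arcsin(x_i / \sin \psi), \\
 a'_i &= \cos \alpha'_i \cdot q + \sin \alpha'_i \cdot b, & \alpha'_i &= \arcsin(y_i / \cos \psi).
\end{align*}
Then
\[
 \ip{a_i}{w} = -\ip{a_i}{v} = x_i, \qquad \ip{a'_i}{w} = \ip{a'_i}{v} = y_i,
\]
and all other edges are right angles. So the edge lengths do not depend on~$\psi$. If $0 < \psi < \pi/2$ and the numbers $x_i, y_i$ are positive and distinct, the realization is proper. Since $\ip{v}{b} = \cos \psi$, varying~$\psi$ gives a motion.
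\end{example}

Gluing a copy of~$\Gamma$ to each edge of a graph~$H$ is not enough, because a copy that does not move imposes no condition. We need the copies to move whenever $H$ does, and to stop when $H$ stops.

\begin{definition}
\label{def:GH}
Let $H$ be a graph with at least three vertices and at least one edge. Choose an ordering $(q,v)$ of the endpoints of each edge. If $z$ is a third vertex of~$H$, to attach a \emph{block} at $(q,v,z)$ means to add
\begin{itemize}
\item a copy of~$\Gamma$, whose edge~$\{q,v\}$ is identified with the given edge and whose other eleven vertices are new, and
\item three more new vertices $p$, $c$, $d$, with the seven edges
\[
 \{p,q\}, \ \{p,v\}, \ \{p,c\}, \ \{p,d\}, \ \{c,d\}, \ \{c,z\}, \ \{d,b\}.
\]
\end{itemize}
The graph~$G(H)$ is obtained from~$H$ by attaching two blocks at every such triple~$(q,v,z)$.
\end{definition}

The triangle $pcd$ acts as a crank with axis~$p$. It is driven by~$z$, and it drives the vertex~$b$ of~$\Gamma$. Clearly $G(H)$ can be computed from~$H$ in polynomial time.

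\begin{lemma}
\label{lem:finite}
For given edge lengths, a real realization of~$H$ has only finitely many extensions to a proper real realization of~$G(H)$. If the vertices of~$H$ are fixed in a real deformation of~$G(H)$, then all vertices are fixed.
\end{lemma}
\begin{proof}
Add the vertices of each block in the order of the following table.
\[
\begin{array}{l|cccccccc}
 \text{vertex} & p & c & d & b & b' & a_i & w & a'_i \\ \hline
 \text{earlier neighbors} & q,v & p,z & p,c & q,d & q,b & v,b & q,a_1 & v,w
\end{array}
\]
Each new vertex has two earlier neighbors, which are apart. So it has at most two possible positions, and Lemma~\ref{lem:fixed} applies to it.
\end{proof}

\begin{proposition}
\label{prop:restrict}
Every real motion of~$G(H)$ restricts to a right-angled motion of~$H$.
\end{proposition}
\begin{proof}
Let $(q,v)$ be any edge of~$H$, and fix $q$ and~$v$. By Lemma~\ref{lem:finite} some vertex~$z$ of~$H$ is not fixed. In particular, the restriction to~$H$ is not static.

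Consider a block at $(q,v,z)$, and suppose that its copy of~$\Gamma$ is static, so that $b$ is fixed. The vertex~$p$ is fixed, being adjacent to $q$ and~$v$. Then $d$ is fixed, being adjacent to $p$ and~$b$, and $c$ is fixed, being adjacent to $p$ and~$d$. If this happened in both blocks at $(q,v,z)$, then $z$ would have two fixed neighbors, and would be fixed. Hence in one of the two blocks the copy of~$\Gamma$ moves, and $\ip{q}{v} = 0$ by Proposition~\ref{prop:gamma}.
\end{proof}

For the converse we must find lengths that let every block follow~$H$. Example~\ref{ex:gamma} needs $\psi$ to stay away from the multiples of~$\pi/2$. We achieve this by placing $d$ close to the axis of the crank.

\begin{proposition}
\label{prop:extend}
\leavevmode
\begin{enumerate}
\item Let finitely many real right-angled motions of~$H$ be given. There is a single choice of edge lengths for~$G(H)$ such that each of these motions extends, on its whole interval, to an analytic family of real realizations of~$G(H)$ with these lengths. The families are proper outside a discrete set of times. This set is finite for a semialgebraic motion.
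\item Every complex right-angled motion of~$H$ extends, on some subinterval, to a complex motion of~$G(H)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the following observation several times.
\begin{itemize}
\item[$(*)$] If $e, f, x \in S^2_{\K}$ and $\ip{e}{f} = 0$, then $\cos \theta \cdot e + \sin \theta \cdot f$ is apart from~$x$ for all~$\theta$ outside a discrete set.
\end{itemize}
It holds because the inner product is a linear combination of $\cos \theta$ and~$\sin \theta$, so it is either identically zero or non-constant.

We prove~(1). Choose one \emph{base time} for each motion. We attach the blocks one by one, and we maintain that the families are analytic, have the same constant edge lengths, and are proper at their base times. Below, ``apart'' refers to the base times, and ``earlier'' to the vertices that have already been placed.

Consider the next block, at $(q,v,z)$. Since $q$ and~$v$ are orthogonal, we may work in the moving frame in which $q = (0,0,1)$ and $v = (1,0,0)$. We place the new vertices in four steps.

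\emph{The vertices $p$ and~$c$.} We take $p$ constant in this frame, and put
\[
 c := \frac{p \times z}{\sqrt{1 - \ip{p}{z}^2}} \,.
\]
The positions of~$z$ in all the motions form a set of measure zero. So for almost every~$p$ the point~$c$ is defined at all times, and $p$ is apart from the earlier vertices. The point~$c$ is orthogonal to $p$ and~$z$. It fails to be apart from an earlier vertex $x \neq z$ exactly when
\[
 \det(p,z,x)^2 = 1 - \ip{p}{z}^2 \,.
\]
This algebraic condition does not hold for all~$p$: it fails for a unit vector orthogonal to~$z$ in the span of $z$ and~$x$. Hence almost every~$p$ makes $c$ apart from the earlier vertices. We choose such a~$p$.

\emph{The vertex~$d$.} Let $b(\psi)$ and~$b'(\psi)$ be as in Example~\ref{ex:gamma}; the second is the derivative of the first. Since $p \neq \pm q$, there is $\psi_0 \in (0, \pi/2)$ with $\ip{b'(\psi_0)}{p} \neq 0$. Put $\kappa_0 := \ip{b(\psi_0)}{p}$. By the implicit function theorem there are neighborhoods $U$ of~$p$ and $J$ of~$\kappa_0$ such that the equation
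\[
 \ip{b(\psi)}{d} = \kappa \qquad (d \in U, \ \kappa \in J)
\]
has an analytic solution $\psi(d, \kappa)$, which satisfies $\partial \psi / \partial \kappa \neq 0$ and takes its values in a compact subinterval of~$(0, \pi/2)$. Put
\[
 d := \cos \eta \cdot p + \sin \eta \cdot c \,.
\]
If the constant $\eta > 0$ is small, then $d \in U$ at all times, because $c$ is a unit vector. By~$(*)$ we can choose it so that $d$ is apart from the earlier vertices.

\emph{The vertices $b$, $b'$ and~$w$.} Choose a constant $\kappa \in J$, and define these three vertices as in Example~\ref{ex:gamma}, with $\psi = \psi(d, \kappa)$. They are apart from each other. Since $\partial \psi / \partial \kappa \neq 0$, by~$(*)$ we can choose $\kappa$ so that they are apart from the earlier vertices.

\emph{The vertices $a_i$ and~$a'_i$.} The functions $\sin \psi$ and $\cos \psi$ are bounded away from zero. So for small constants $x_i$ and~$y_i$ the formulas of Example~\ref{ex:gamma} define $a_i$ and~$a'_i$ at all times. By~$(*)$ we can choose these constants one after the other so that each vertex is apart from the earlier ones.

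The edges of~$\Gamma$ have constant lengths by Example~\ref{ex:gamma}. So do the other seven edges of the block: $p$ is constant in our frame, and
\[
 \ip{p}{c} = \ip{c}{z} = 0, \qquad \ip{p}{d} = \cos \eta, \qquad \ip{c}{d} = \sin \eta, \qquad \ip{d}{b} = \kappa \,.
\]
All constants are the same for all the motions, and this completes the induction. In the end, the inner product of two distinct vertices is analytic and differs from~$\pm 1$ at the base time, so it equals~$\pm 1$ only on a discrete set. If a motion is semialgebraic, so are all the positions we have constructed, and the discrete set is finite.

For~(2) we use the same construction for one motion, and shrink the interval around the base time whenever needed. We still choose $p$ real; this is possible because the real sphere is Zariski dense in~$S^2_{\C}$. Near the base time the point~$c$ is defined and bounded, and the implicit function theorem gives a holomorphic function~$\psi(d,\kappa)$ with values close to~$\psi_0$. The rest of the argument is unchanged.
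\end{proof}

\begin{theorem}
\label{thm:right}
Let $H$ be a graph with at least three vertices and at least one edge. Then $G(H)$ is movable on the sphere if and only if $H$ has a real right-angled motion. In either case, $G(H)$ has a NAP-coloring, is not movable in the plane, and is generically rigid.
\end{theorem}
\begin{proof}
The first statement follows from Propositions~\ref{prop:restrict} and~\ref{prop:extend}. In any block, the three neighbors of~$a_1$ are pairwise non-adjacent. So coloring the three edges at~$a_1$ red and all other edges blue gives a NAP-coloring.

In the plane, the analogues of Lemmas~\ref{lem:fixed}, \ref{lem:dixon}(1) and~\ref{lem:finite} hold, since two circles with distinct centers meet in at most two points. Maehara and Tokushige~\cite{MT} proved that an injective planar realization of~$K_{m,n}$ with $m \geq 3$ and $n \geq 5$ can be deformed only if its two parts lie on two perpendicular lines. Suppose that $\Gamma$ has a planar motion. As in Proposition~\ref{prop:gamma}, the distance between $v$ and~$w$ varies, and these two vertices lie on the line through $b$ and~$b'$. Fix the triangle~$qbb'$. Then $v$ and~$w$ lie on a fixed line, at constant distances from a fixed point, so they are fixed. This is a contradiction, and $\Gamma$ is not movable in the plane. The proof of Proposition~\ref{prop:restrict} shows that in a planar motion of~$G(H)$ some copy of~$\Gamma$ would move. Hence $G(H)$ is not movable in the plane.

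Finally, a generic realization of~$G(H)$ on the sphere is proper and has no right angles. By Proposition~\ref{prop:restrict} it is part of no motion, so it is rigid.
\end{proof}

A graph that has a flexible assignment on the sphere has one in the plane, if vertices may collapse~\cite[Section~3]{GGLS}. For proper motions, Example~\ref{ex:gamma} and the last proof give the opposite answer.

\begin{corollary}
\label{cor:plane}
The graph~$\Gamma$ is movable on the sphere, but not in the plane.
\end{corollary}

\section{Graphs with a prescribed motion}
\label{sec:kempe}

By the previous section, to prescribe the motions of a graph it suffices to prescribe its right-angled realizations. We do this in two steps: we first force an orthonormal coordinate system, and then we evaluate polynomials in it. We write $e_1, e_2, e_3$ for the standard basis, and $[x] \in \p^2_{\R}$ for the line spanned by a nonzero vector~$x$.

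\subsection{A coordinate system}

The nonzero vectors with entries in $\{0, \pm 1\}$ span $13$ lines. Let $H_0$ be the graph whose vertices are these lines, two of them being adjacent when they are orthogonal. This configuration was introduced by Yu and Oh~\cite{YO} in quantum mechanics, where its uniqueness is known~\cite{XSBC}. We need only the real case.

\begin{lemma}
\label{lem:frame}
For every proper real right-angled realization of~$H_0$ there is an orthogonal matrix that takes each vertex to a point of the line it is named after.
\end{lemma}
\begin{proof}
The vertices $e_1, e_2, e_3$ form an orthonormal basis, which we may take to be the standard one. The vertices named $(1,1,0)$ and $(1,-1,0)$ are orthogonal to~$e_3$ and to each other, and they are apart from $e_1$ and~$e_2$. The same holds after permuting the coordinates cyclically. So there are nonzero $\lambda, \mu, \nu$ such that these six vertices are proportional to the following vectors.
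\[
\begin{array}{l|cccccc}
 \text{name} & (1,1,0) & (1,-1,0) & (0,1,1) & (0,1,-1) & (1,0,1) & (-1,0,1) \\ \hline
 \text{position} & (1,\lambda,0) & (\lambda,-1,0) & (0,1,\mu) & (0,\mu,-1) & (\nu,0,1) & (-1,0,\nu)
\end{array}
\]
The vertex named $(1,1,1)$ is orthogonal to the second, fourth and sixth of these vectors, and the vertex named $(1,1,-1)$ to the second, third and fifth. Both triples are therefore dependent, and the determinants give $\lambda \mu \nu = 1$ and $\lambda = \mu \nu$. By symmetry $\mu = \nu \lambda$ and $\nu = \lambda \mu$. Hence $\lambda^2 = \mu^2 = \nu^2 = 1$, and after applying the orthogonal matrix $\operatorname{diag}(1, \lambda, \lambda \mu)$ we have $\lambda = \mu = \nu = 1$. Each of the remaining four vertices is determined up to sign by its neighbors among these six.
\end{proof}

\subsection{Arithmetic by cross products}

Let $\xi = (x_0, y_0, \dotsc, x_n, y_n)$ be variables, and put $z_i := (1, x_i, y_i)$. The following is a form of the constructions of von Staudt in which no step can degenerate.

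\begin{definition}
A \emph{construction} is a finite list of vectors in~$\Z[\xi]^3$, each having an entry equal to~$\pm 1$, with the following properties. It starts with the nonzero vectors with entries in $\{0, \pm 1\}$ and with $z_0, \dotsc, z_n$. Every later vector is the cross product of two earlier ones. A vector is \emph{constructible} if, up to sign, it appears in a construction.
\end{definition}

Constructions can be concatenated. Since the cross product is antisymmetric, signs play no role.

\begin{lemma}
\label{lem:staudt}
For every $f \in \Z[\xi]$, the vector $(1,f,0)$ is constructible.
\end{lemma}
\begin{proof}
For all polynomials $f$ and~$g$ we have the following identities. Every vector in them has an entry~$\pm 1$.
\begin{align}
 (1,f,g) \times e_3 &= (f,-1,0), & (f,-1,0) \times e_3 &= -(1,f,0), \label{eq:1} \\
 (1,f,g) \times e_2 &= (-g,0,1), & (-g,0,1) \times e_2 &= -(1,0,g), \label{eq:2} \\
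 (1,f,g) \times (0,1,-1) &= (-f-g,1,1), & (-f-g,1,1) \times e_3 &= (1,f+g,0), \label{eq:3} \\
 (1,f,0) \times (0,1,g) &= (fg,-g,1), & (fg,-g,1) \times e_2 &= -(1,0,-fg), \label{eq:4} \\
 (1,0,g) \times (1,-1,0) &= (g,g,-1), & (g,g,-1) \times e_1 &= -(0,1,g), \label{eq:5} \\
 (f,-1,0) \times (-g,0,1) &= -(1,f,g). \label{eq:6}
\end{align}
Let $F$ be the set of polynomials~$f$ for which $(1,f,0)$ is constructible. By~\eqref{eq:3}, if $(1,0,g)$ is constructible then $g \in F$. Hence $F$ contains $1$, and by \eqref{eq:1} and~\eqref{eq:2} it contains all the variables. If $f \in F$, then \eqref{eq:4} with $g = \pm 1$ shows that $(1,0,\pm f)$ is constructible. So $-f \in F$, and $(0,1,f)$ is constructible by~\eqref{eq:5}. Now let $f, g \in F$. By~\eqref{eq:4} we get $-fg \in F$. By \eqref{eq:1}, \eqref{eq:2} and~\eqref{eq:6} the vector $(1,f,g)$ is constructible, and then $f + g \in F$ by~\eqref{eq:3}. Thus $F = \Z[\xi]$.
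\end{proof}

\subsection{Kempe's theorem without edge lengths}

By an \emph{irreducible real curve} we mean an irreducible real algebraic set of dimension one. It is \emph{defined over the real algebraic numbers} if it is the zero set of polynomials with such coefficients. Some condition of this kind is necessary below, since there are only countably many graphs.

\begin{theorem}
\label{thm:kempe}
Let $X \subset (\p^2_{\R})^n$ be an irreducible real curve defined over the real algebraic numbers. There is a generically rigid graph~$G$, with a triangle~$\Delta$ and vertices $z_1, \dotsc, z_n$, that has the following properties.
\begin{enumerate}
\item For every real motion of~$G$ in which $\Delta$ is fixed, whatever its edge lengths, there is an orthogonal matrix~$\sigma$ such that
\[
 t \longmapsto \bigl( [\sigma z_1(t)], \dotsc, [\sigma z_n(t)] \bigr)
\]
is a non-constant path in~$X$.
\item There are edge lengths for~$G$ such that all but finitely many points of~$X$ lie on the path of a motion with these lengths.
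\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The equations.} Rotations with rational entries are dense. After applying one of them to all factors, we may assume that at some point of~$X$ all the $n$ components have nonzero first coordinate. The points with this property form a cofinite subset~$X^{\circ}$ of~$X$, which we regard as a subset of~$\R^{2n}$ with coordinates $x_1, y_1, \dotsc, x_n, y_n$. It is defined by finitely many polynomials with coefficients in a real number field~$\Q(\alpha)$.

Let $m$ be the minimal polynomial of~$\alpha$, and choose rational numbers $r < \alpha < r'$ such that $\alpha$ is the only root of~$m$ in $[r,r']$. In the equations of~$X^{\circ}$, write the coefficients as rational polynomials in~$\alpha$ and replace $\alpha$ by~$x_0$. Add the equations
\[
 m(x_0) = 0, \qquad (x_0 - r)(r' - x_0) = y_0^2,
\]
and clear denominators. We obtain $f_1, \dotsc, f_s \in \Z[\xi]$ whose real zero set is $\{(\alpha, \pm\beta)\} \times X^{\circ}$, where $\beta = \sqrt{(\alpha - r)(r' - \alpha)}$. Put $X' := \{(\alpha, \beta)\} \times X^{\circ}$.

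\emph{The graph.} By Lemma~\ref{lem:staudt} there is a construction that contains, up to sign, the vectors $(1,f_j,0)$ for all~$j$ and the vectors $z_i \times e_3 = (x_i,-1,0)$ for all~$i$. Its vectors vanish nowhere, because each has an entry~$\pm 1$. Call two of them equivalent if they are proportional at every point of~$X'$. Let $H$ be the graph whose vertices are the equivalence classes, two classes being adjacent if they are orthogonal at every point of~$X'$. It has no loops, since a nonzero real vector is not orthogonal to itself, and it contains~$H_0$. We take $G := G(H)$, with the triangle $\Delta := \{e_1, e_2, e_3\}$ and the classes of $z_1, \dotsc, z_n$ as marked vertices. It is generically rigid by Theorem~\ref{thm:right}.

\emph{The right-angled realizations of~$H$.} Take a proper real right-angled realization of~$H$, and normalize it by Lemma~\ref{lem:frame}. We claim that there is a common real zero~$\xi^*$ of $f_1, \dotsc, f_s$ such that, for each vector~$u$ of the construction, the position of the class of~$u$ is proportional to~$u(\xi^*)$.

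We first show that the position of~$z_i$ has nonzero first coordinate. Suppose not. The vertices $z_i$ and~$e_3$ are distinct, hence apart, so they span the plane~$e_1^{\perp}$. Their common neighbor $(x_i,-1,0)$ is then placed at~$\pm e_1$. But $(x_i,-1,0)$ is not equivalent to~$e_1$, and this contradicts properness. So the position of each~$z_i$ is proportional to a unique vector $(1, x_i^*, y_i^*)$, and these define~$\xi^*$.

The claimed proportionality now holds for the initial vectors of the construction. Suppose that $u = u' \times u''$, and that it holds for $u'$ and~$u''$. Since $u(\xi^*) \neq 0$, the vectors $u'(\xi^*)$ and $u''(\xi^*)$ are independent. The class of~$u$ is adjacent to the classes of $u'$ and~$u''$, so its position is proportional to~$u(\xi^*)$. By induction this holds for all~$u$. Finally, $(1,f_j,0)$ is equivalent to~$e_1$, so $(1, f_j(\xi^*), 0)$ is proportional to~$e_1$. Hence $f_j(\xi^*) = 0$, and the claim is proved.

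\emph{Proof of~(1).} By Proposition~\ref{prop:restrict}, a motion of~$G$ restricts to a right-angled motion of~$H$. If $\Delta$ is fixed, Lemma~\ref{lem:frame} leaves finitely many positions for the vertices of~$H_0$. So these are fixed, and one matrix~$\sigma$ normalizes all the realizations. By the claim we obtain a continuous path~$\xi^*(t)$ in $\{(\alpha, \pm\beta)\} \times X^{\circ}$, which determines all vertices of~$H$ up to sign. Its first two coordinates are constant. Since $H$ is not static, the remaining ones give a non-constant path in~$X^{\circ}$.

\emph{Proof of~(2).} Since $X$ is irreducible, two inequivalent vectors of the construction are proportional at only finitely many points of~$X'$. After removing these points and finitely many others, $X'$ is a finite union of open arcs with injective analytic semialgebraic parametrizations~\cite[Section~2.9]{BCR}. Along each arc, choose one vector in each class and divide it by its length. This gives a semialgebraic right-angled motion of~$H$ that fixes~$\Delta$. By Proposition~\ref{prop:extend}(1), all these motions extend to~$G$ with the same edge lengths, and the extensions are proper at all but finitely many times. On the intervals between these times they are motions of~$G$.
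\end{proof}

The \emph{configuration curve} of a motion of this graph is the complex Zariski closure of the set of its realizations, with $\Delta$ fixed. It is irreducible, because the motion is analytic. It is indeed a curve: by the claim above and Lemma~\ref{lem:finite}, the realizations in question lie in a semialgebraic set that maps to~$X$ with finite fibers.

\begin{corollary}
For every~$g$ there is a movable, generically rigid graph all of whose motions have a configuration curve of geometric genus at least~$g$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:kempe} to the plane curve $x^k + y^k = z^k$. Every configuration curve dominates its complexification, which has genus $(k-1)(k-2)/2$.
\end{proof}

\begin{example}
Let $\gamma \in (0,1)$ be algebraic. Let $X \subset (\p^2_{\R})^2$ consist of the pairs $([e_1], [x])$ with $\ip{e_1}{x}^2 = \gamma^2 \ip{x}{x}$, and add the edge $\{z_1, z_2\}$ to the graph of Theorem~\ref{thm:kempe}. The result is movable, and in each of its motions $\ip{z_1}{z_2} = \pm \gamma$. So a graph can force any angle with algebraic cosine, up to passing to the supplementary angle.
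\end{example}

\section{Complexity of movability}
\label{sec:complexity}

We now apply Theorem~\ref{thm:right} to incidence graphs. Let $\mathcal{M}$ be a simple matroid of rank~$3$. Its elements are called \emph{points} and its flats of rank~$2$ are called \emph{lines}, so that any two points lie on exactly one line. Let $H_{\mathcal{M}}$ be the bipartite graph joining each point to the lines that contain it.

\begin{lemma}
\label{lem:matroid}
\leavevmode
\begin{enumerate}
\item If $H_{\mathcal{M}}$ has a proper real right-angled realization, then $\mathcal{M}$ is representable over~$\R$.
\item If $\mathcal{M}$ is representable over~$\K$, then $H_{\mathcal{M}}$ has a right-angled motion over~$\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(1), the positions of the points are pairwise independent. Three points on a line of~$\mathcal{M}$ are orthogonal to the position of that line, so they are dependent. Let $x, x', x''$ be three points that are not on a line. If their positions spanned only a plane, then the two distinct lines $xx'$ and~$xx''$ would both be orthogonal to this plane, against properness. So the positions of the points represent~$\mathcal{M}$.

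For~(2), take a representation in~$\K^3$, and represent each line by a normal vector of the plane spanned by its points. The vectors~$x$ of the points are pairwise independent, and so are the vectors~$\ell$ of the lines. For a real positive definite matrix~$S$, replace each $x$ by~$S^{1/2} x$ and each $\ell$ by~$S^{-1/2} \ell$. This preserves the products~$\ip{x}{\ell}$. After rescaling to unit vectors, the squared inner products of distinct vertices are
\[
 \frac{(x^{\tr} S x')^2}{(x^{\tr} S x)(x'^{\,\tr} S x')}, \qquad
 \frac{(\ell^{\tr} S^{-1} \ell')^2}{(\ell^{\tr} S^{-1} \ell)(\ell'^{\,\tr} S^{-1} \ell')}, \qquad
 \frac{\ip{x}{\ell}^2 \det S}{(x^{\tr} S x)(\ell^{\tr} \operatorname{adj}(S) \, \ell)} \,.
\]
Regard these as rational functions on the space of complex symmetric matrices. The first two are non-constant, as one sees in a basis containing $x, x'$, respectively $\ell, \ell'$. The third is zero or non-constant, since $\det S$ is an irreducible polynomial. The real positive definite matrices are Zariski dense. So they contain a segment on which all these functions are defined and different from~$1$, and on which one of them is non-constant. This segment gives a right-angled motion.
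\end{proof}

We use two results from complexity theory, both in the Turing model. Kim, de Mesmay and Miltzow~\cite{KdMM}, building on~\cite{Mnev}, proved that it is $\ER$-complete to decide whether a matroid of rank~$3$, given by its independent sets, is representable over~$\R$. Koiran~\cite{Koiran} proved that the following problem lies in~$\ER$: given an integer~$k$ and a semialgebraic set, described by a quantifier-free formula with integer coefficients, decide whether the set has dimension at least~$k$.

\begin{theorem}
\label{thm:complexity}
Deciding whether a graph is movable on the sphere is $\ER$-complete. It remains so for generically rigid graphs that have a NAP-coloring and are not movable in the plane.
\end{theorem}
\begin{proof}
Let a matroid of rank~$3$ be given. Deleting its loops and all but one element of each parallel class does not affect representability, so we may assume that it is a simple matroid~$\mathcal{M}$. By Lemma~\ref{lem:matroid} and Theorem~\ref{thm:right}, the graph $G(H_{\mathcal{M}})$ is movable if and only if $\mathcal{M}$ is representable over~$\R$. This graph is computed in polynomial time and has the three listed properties. This proves hardness.

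For membership, let $G$ have $n \geq 2$ vertices. Let $Z$ be the set of $2n$-tuples of proper real realizations of~$G$ that all have the same edge lengths. It is described by a quantifier-free formula of polynomial size. Every congruence class of proper realizations has dimension~$3$.

If $G$ is not movable, then by Remark~\ref{rem:infinite} the proper realizations with given lengths form finitely many congruence classes. Projecting~$Z$ to the first realization gives
\[
 \dim Z \leq 2n + 3(2n-1) < 8n \,.
\]
If $G$ is movable, then for some lengths the proper realizations form a set of dimension at least~$4$. Its $2n$-th power is contained in~$Z$, so $\dim Z \geq 8n$. Thus $G$ is movable if and only if $\dim Z \geq 8n$, and Koiran's theorem applies.
\end{proof}

When vertices may collapse, a graph has a real flexible assignment as soon as it has a complex one~\cite[Section~3]{GGLS}. We conclude by showing that this fails for proper motions.

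\begin{corollary}
\label{cor:complex}
There is a generically rigid graph that has a complex motion on the sphere but no real one.
\end{corollary}
\begin{proof}
Let $\mathcal{M}$ be the matroid of the nine inflection points of a smooth complex plane cubic. Each of its lines has three points, so by the Sylvester--Gallai theorem it is not representable over~$\R$. By Lemma~\ref{lem:matroid} and Theorem~\ref{thm:right}, the graph $G(H_{\mathcal{M}})$ has no real motion. It has a complex one by Lemma~\ref{lem:matroid} and Proposition~\ref{prop:extend}(2).
\end{proof}

\begin{remark}
The bonds of~\cite{GGLS} are boundary points of complex configuration curves. Any necessary condition for movability that is derived from the existence of a proper complex curve is satisfied by the graph of Corollary~\ref{cor:complex}. So no such condition can be sufficient, whether or not $\mathrm{NP} = \ER$.
\end{remark}

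\begin{thebibliography}{99}

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Dixon}
A.~C.~Dixon, \emph{On certain deformable frameworks}, Messenger Math. \textbf{29} (1899), 1--21.

\bibitem{GGLS}
M.~Gallet, G.~Grasegger, J.~Legersk\'y, and J.~Schicho, \emph{On the existence of paradoxical motions of generically rigid graphs on the sphere}, SIAM J. Discrete Math. \textbf{35} (2021), 325--361.

\bibitem{GLS1}
G.~Grasegger, J.~Legersk\'y, and J.~Schicho, \emph{Graphs with flexible labelings}, Discrete Comput. Geom. \textbf{62} (2019), 461--480.

\bibitem{GLS2}
G.~Grasegger, J.~Legersk\'y, and J.~Schicho, \emph{Graphs with flexible labelings allowing injective realizations}, Discrete Math. \textbf{343} (2020), 111713.

\bibitem{GLS3}
G.~Grasegger, J.~Legersk\'y, and J.~Schicho, \emph{On the classification of motions of paradoxically movable graphs}, J. Comput. Geom. \textbf{11} (2020), 548--575.

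\bibitem{KM}
M.~Kapovich and J.~J.~Millson, \emph{Universality theorems for configuration spaces of planar linkages}, Topology \textbf{41} (2002), 1051--1107.

\bibitem{Kempe}
A.~B.~Kempe, \emph{On a general method of describing plane curves of the $n$th degree by linkwork}, Proc. London Math. Soc. \textbf{7} (1876), 213--216.

\bibitem{KdMM}
E.~J.~Kim, A.~de Mesmay, and T.~Miltzow, \emph{Representing matroids over the reals is $\exists\mathbb{R}$-complete}, Discrete Math. Theor. Comput. Sci. \textbf{26}:2 (2024), \#10.

\bibitem{Koiran}
P.~Koiran, \emph{The real dimension problem is $\mathrm{NP}_{\mathbb{R}}$-complete}, J. Complexity \textbf{15} (1999), 227--238.

\bibitem{Kourganoff}
M.~Kourganoff, \emph{Universality theorems for linkages in homogeneous surfaces}, Geom. Dedicata \textbf{185} (2016), 35--85.

\bibitem{KO}
M.~D.~Kovalev and S.~Yu.~Orevkov, \emph{Complete bipartite graphs flexible in the plane}, Sb. Math. \textbf{214} (2023); arXiv:2212.11231.

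\bibitem{MT}
H.~Maehara and N.~Tokushige, \emph{When does a planar bipartite framework admit a continuous deformation?}, Theoret. Comput. Sci. \textbf{263} (2001), 345--354.

\bibitem{Mnev}
N.~E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, in: Topology and geometry -- Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{Schaefer}
M.~Schaefer, \emph{Realizability of graphs and linkages}, in: Thirty essays on geometric graph theory, Springer, 2013, 461--482.

\bibitem{Schicho}
J.~Schicho, \emph{And yet it moves: paradoxically moving linkages in kinematics}, Bull. Amer. Math. Soc. \textbf{59} (2022), 59--95.

\bibitem{XSBC}
Z.-P.~Xu, D.~Saha, K.~Bharti, and A.~Cabello, \emph{Certifying sets of quantum observables with any full-rank state}, Phys. Rev. Lett. \textbf{132} (2024), 140201.

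\bibitem{YO}
S.~Yu and C.~H.~Oh, \emph{State-independent proof of Kochen--Specker theorem with 13 rays}, Phys. Rev. Lett. \textbf{108} (2012), 030402.

\end{thebibliography}

\end{document}
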